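\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Trd}{Trd}

\title[$2$-cycles on cubic fivefolds]{$2$-cycles on cubic fivefolds: a proof by divisibility}
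\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Tian proved that the Griffiths group of $2$-cycles on a smooth complex cubic fivefold is zero, and that the Abel--Jacobi map identifies the algebraically trivial $2$-cycles with the intermediate Jacobian. We give a short proof of both statements at once: the kernel of the Abel--Jacobi map on homologically trivial cycles is divisible and has finite exponent. The only input from $K$-theory is the divisibility of Brauer groups, due to Merkurjev and Suslin.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this note, $X\subset\PP^6_\CC$ is a smooth cubic hypersurface and $h$ is its hyperplane class. Among the Chow groups $\CH^i(X)$, $0\le i\le 5$, only $\CH^3(X)$ fails to be infinite cyclic (see \cite[\S1]{FT}; we shall not need this). Homological and algebraic equivalence cut it into three pieces.
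\begin{itemize}
\item The first is $\CH^3(X)/\CH^3(X)_{\hom}$. The cubic contains a plane \cite[Th\'eor\`eme 2.1]{DM}, whose class generates $H^6(X,\ZZ)\cong H_4(\PP^6,\ZZ)$ by the Lefschetz theorem. So this piece is $\ZZ$.
\item The second is the Griffiths group $\Griff^3(X)=\CH^3(X)_{\hom}/\CH^3(X)_{\alg}$.
\item The third is $\CH^3(X)_{\alg}$. It is studied through the Abel--Jacobi map
\[\Phi\colon \CH^3(X)_{\hom}\to J^5(X)=F^3H^5(X,\CC)^\vee/H_5(X,\ZZ).\]
\end{itemize}
Our purpose is to give a simpler proof of the following result.

\begin{thm}[Fu--Tian {\cite[Th\'eor\`eme 1]{FT}}]\label{main}
For every smooth complex cubic fivefold $X$:
\begin{enumerate}
\item $\Griff^3(X)=0$;
\item $\Phi\colon\CH^3(X)_{\alg}\to J^5(X)(\CC)$ is an isomorphism.
\end{enumerate}
Hence the sequence
\[0\to J^5(X)(\CC)\xrightarrow{\Phi^{-1}}\CH^3(X)\xrightarrow{\cl}\ZZ\to0\]
is exact, and any plane in $X$ splits it.
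\end{thm}

Fu and Tian obtain (1) from the Bloch--Ogus spectral sequence, the Bloch--Kato conjecture, a theorem of Kahn and Sujatha on quadrics \cite{KS}, and Collino's theorem on the planes in a general cubic \cite{Col}, extended to all $X$ by degeneration. They prove (2) for general $X$ first. The passage to arbitrary $X$ uses Mboro's theorem that ruled surfaces generate $\CH^3(X)$ \cite{Mb}, smoothing of combs, normal functions and relative Chow varieties.

None of these tools is used below, and $X$ is never deformed. We study a single group, the kernel $\CH^3(X)_{\AJ}$ of $\Phi$ on $\CH^3(X)_{\hom}$. A computation with lines shows that it has finite exponent. The main point is that it is also divisible. For this we project from a plane and apply the following statement, which we prove by the same opposition between divisibility and finite exponent.

\begin{thm}\label{quadric}
Let $K\supset\CC$ be a field of cohomological dimension at most $3$, let $Q$ be a smooth quadric surface over $K$, and let $T\subset Q$ be a finite set of closed points. Then the restriction $H^4(Q\setminus T,\QQ/\ZZ)\to H^4(K(Q),\QQ/\ZZ)$ is zero.
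\end{thm}

\begin{rem}[Earlier work]
Theorem \ref{quadric} is a special case of \cite[Theorem 3]{KS}, which Mboro \cite{Mb} applied to the projection from a plane. The role of spinor norms in this question is known from \cite{KRS,KS}, and Lemma \ref{norms} below is a form of the classical description of the spinor norms of a quaternary form. The link between torsion cycles of codimension $3$ and cohomology of degree $4$ is due to Voisin \cite{Vo12} and Ma \cite{Ma}. Proposition \ref{torsion} is an elementary version of it. It rests on Bloch's construction \cite{Bl} and is close to Schreieder's treatment \cite{Sc}, where the groups $G(V)$ defined below appear. Proposition \ref{exponent} adapts Mboro's proof that $18\,\CH^3(X)_{\AJ}=0$ \cite[Proposition 0.1]{Mb}.

One could shorten \cite{FT} by quoting these works, but the difficulty would then remain inside them. Our contribution is to show that a divisibility statement is all that is needed, and that it follows directly from the divisibility of Brauer groups. Another approach to (1) would combine \cite{Mb} with the vanishing of the Griffiths group of $1$-cycles on rationally connected varieties, a recent result of Hu--Wu and Tian--Xu reported in \cite[\S1]{La}. We do not use that result either.
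\end{rem}

Theorem \ref{quadric} is proved in \S\ref{sect:coh}. In \S\ref{sect:prep} we show that the torsion of $\CH^3(X)_{\AJ}$ is divisible and that the whole group has finite exponent. Theorem \ref{main} follows in \S\ref{sect:proof}.

\section{Cohomology away from codimension two}\label{sect:coh}

\subsection{Reminders}
All fields contain $\CC$. We put $\Lambda=\QQ/\ZZ$ and identify it with the roots of unity, so Tate twists are omitted. We write $H^i(-)$ for \'etale cohomology with coefficients in $\Lambda$; for complex varieties it agrees with singular cohomology. Kummer theory gives $H^1(k)=k^*\otimes\Lambda$ and $H^2(k)=\Br(k)$.

\begin{thm}[Merkurjev--Suslin \cite{MS}]\label{MS}
For every field $k\supset\CC$, the group $\Br(k)$ is isomorphic to $K_2(k)\otimes\Lambda$. In particular, it is divisible.
\end{thm}

Quotients and extensions of divisible groups are divisible, and \emph{a divisible group of finite exponent is zero}.

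Let $\varphi\colon M\to Z$ be a homomorphism of abelian groups with $Z$ torsion-free. Every element of $M\otimes\Lambda$ has the form $m\otimes\frac1n$, and it is killed by $\varphi\otimes\Lambda$ exactly when $\varphi(m)\in nZ$. The Tor sequence gives an exact sequence
\begin{equation}\label{tor}
(\ker\varphi)\otimes\Lambda\to\ker(\varphi\otimes\Lambda)\xrightarrow{\ \delta\ }(\coker\varphi)_{\tor}\to0,
\qquad \delta\bigl(m\otimes\tfrac1n\bigr)=\bigl[\tfrac1n\varphi(m)\bigr].
\end{equation}

For a smooth projective variety $V$ over a field $k$, put
\[G(V)=\varinjlim_T H^4(V\setminus T),\]
where $T$ runs over the closed subsets of codimension at least $2$. If $D\supset T$ is a divisor with $D\setminus T$ smooth, we have the Gysin sequence $H^2(D\setminus T)\to H^4(V\setminus T)\to H^4(V\setminus D)$. In the limit it becomes an exact sequence
\begin{equation}\label{gysin}
\bigoplus_{D\text{ prime divisor}}\Br(k(D))\to G(V)\to H^4(k(V)).
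\end{equation}

\subsection{Vanishing for a quadric surface}
Let $V$ be a smooth conic or a smooth quadric surface over $k$. Put $M(V)=\bigoplus_x k(x)^*$, the sum being over the closed points of $V$. Let $N\colon M(V)\to k^*$ be the product of the norms, and let $N(V)$ be its image. Since $V$ has a point of degree at most $2$, the group $N(V)$ contains all squares, and hence $\CC^*$. Consider the Gysin map and its kernel:
\[g_V\colon M(V)\otimes\Lambda=\bigoplus_xH^1(k(x))\to H^{2\dim V+1}(V),\qquad R(V)=\ker g_V.\]
The composite of $g_V$ with the push-forward to $H^1(k)$ is $N\otimes\Lambda$. We may therefore apply \eqref{tor} to the map from $M(V)$ to the torsion-free group $k^*/\CC^*$ induced by $N$. This gives a homomorphism
\[\delta_V\colon R(V)\to k^*/N(V),\qquad m\otimes\tfrac1n\mapsto[f],\quad\text{where } N(m)=f^n.\]

\begin{lem}\label{conic}
If $C$ is a smooth conic over $k$, then $\delta_C=0$.
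\end{lem}
\begin{proof}
By the localization sequence $H^2(k(C))\to\bigoplus_xH^1(k(x))\to H^3(C)$, the group $R(C)$ is a quotient of $\Br(k(C))$. It is thus divisible, whereas $k^*/N(C)$ is killed by $2$.
\end{proof}

The next lemma carries this over to surfaces. We use a classical fact \cite[\S\S1.3 and 2.6]{GS}: if $A$ is a quaternion algebra and $E$ is the conic $w^2=0$ in the projective plane of pure quaternions, then $N(E)=\Nrd(A^*)$, and $A$ is a division algebra unless $E$ has a rational point.

\begin{lem}\label{norms}
Let $Q$ be a smooth quadric surface over $K$. There are an extension $L/K$ of degree at most $2$, a smooth conic $C$ over $L$ and an $L$-morphism $\rho\colon Q_L\to C$ such that $K^*\cap N(C)\subset N(Q)$.
\end{lem}
\begin{proof}
Every nondegenerate ternary form is a scalar multiple of the form $w\mapsto w^2$ on the pure quaternions of some quaternion algebra $A$. So $Q$ has an equation
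\[t^2=d\,w^2\qquad(t\text{ a scalar},\ w\text{ a pure quaternion})\]
with $d\in K^*$. Its discriminant is $d$, so both rulings are defined over $L=K(\sqrt d)$. The plane section $t=0$ is the conic $E$ of $A$. Put $C=E_L$, and let $\rho$ be the projection onto $C$ along one ruling.

The inclusion is clear if $L=K$ or $Q(K)\neq\emptyset$, so we exclude these cases. Then $A$ is a division algebra. Let $f\in K^*\cap N(C)$, and write $f=\Nrd(x+\sqrt d\,y)$ with $x,y\in A$. We claim that
\[x+\sqrt d\,y=a\,(\varepsilon+\sqrt d\,w)\qquad\text{with } a\in A^*,\ \varepsilon\in\{0,1\},\ w\in A\text{ pure}.\]
If $x=0$, take $\varepsilon=0$, any pure $w\ne0$, and $a=yw^{-1}$. If $x\neq0$, take $\varepsilon=1$, $a=x$ and $w=x^{-1}y$. This $w$ is pure because $f/\Nrd(x)=1+\sqrt d\,\Trd(w)+d\Nrd(w)$ lies in $K$.

It follows that $f=\Nrd(a)\,(\varepsilon^2-dw^2)$. The first factor lies in $N(E)\subset N(Q)$. The second is $1$ if $w=0$. Otherwise put $s=\sqrt{dw^2}$. Then $(s:w)$ is a point of $Q$ whose residue field is the quadratic extension $K(s)$, and the second factor is the norm of $\varepsilon+s$. Hence $f\in N(Q)$.
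\end{proof}

\begin{proof}[Proof of Theorem \ref{quadric}]
Localization gives an exact sequence
\[H^4(Q)\to G(Q)\to R(Q)\to0.\]
We show that both outer groups are divisible, and that the image of $G(Q)$ in $H^4(K(Q))$ is killed by $2$. This forces the image to be zero. Fix an extension $K'/K$ of degree at most $2$ and a point $o\in Q(K')$. By corestriction, a class that vanishes over $K'$ is killed by $2$.

\smallskip
\emph{The group $R(Q)$ is divisible.} Let $R'\subset M(Q)\otimes\Lambda$ be the image of $(\ker N)\otimes\Lambda$. It is divisible, and we prove that $R(Q)=R'$.

Let $u=m\otimes\frac1n\in R(Q)$, and write $N(m)=f^n$ with $f\in K^*$. Gysin maps commute with base change and push-forward, so $\rho_*(m_L)\otimes\frac1n$ belongs to $R(C)$. The norm of $\rho_*(m_L)$ is still $f^n$. Lemma \ref{conic} gives $f\in N(C)$, and Lemma \ref{norms} then gives $f=N(m')$ for some $m'\in M(Q)$. Writing $M(Q)$ additively, we get $u=(m-nm')\otimes\frac1n\in R'$.

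Conversely, over any extension of $K'$, every rational point of $Q$ is rationally equivalent to $o$, because the two lie on a line or on a smooth conic in $Q$. By the projection formula,
\[g_{Q_{K'}}\bigl(m\otimes\tfrac1n\bigr)=\bigl(N(m)\otimes\tfrac1n\bigr)\cup[o]\qquad\text{for all } m\in M(Q_{K'}).\]
So the divisible group $g_Q(R')$ vanishes over $K'$. It is killed by $2$, hence zero.

\smallskip
\emph{The group $H^4(Q)$ is divisible.} The nonzero cohomology groups of $Q_{\overline K}$ are $\Lambda$, $\Lambda^2$, $\Lambda$, in degrees $0$, $2$, $4$. The Galois group permutes the summands of $\Lambda^2$ as it permutes the rulings. Since $H^4(K)=H^5(K)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
\[H^2(K,\Lambda^2)\to H^4(Q)\to\Lambda.\]
The first group is $\Br(L)$ by Shapiro's lemma, or $\Br(K)^2$ if $L=K$, so it is divisible. The last map is onto, since its composite with the Gysin map $\Lambda\to H^4(Q)$ of a closed point $x$ is multiplication by $\deg x$.

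\smallskip
\emph{The image of $G(Q)$ is killed by $2$.} The complement in $Q_{K'}$ of the tangent plane at $o$ is isomorphic to $\Aff^2_{K'}$. It suffices to show that any $v\in H^4(\Aff^2_{K'}\setminus T)$, with $T$ finite, vanishes on a dense open set. Choose a dense open $U\subset\Aff^1_{K'}$ and $b\in\CC$ such that $U\times\Aff^1$ and $\Aff^1\times\{b\}$ both avoid $T$. The class $v$ vanishes on $\Aff^1\times\{b\}$, because $H^4(\Aff^1_{K'})=H^4(K')=0$. By homotopy invariance, the restriction $H^4(U\times\Aff^1)\to H^4(U\times\{b\})$ is an isomorphism. So $v$ vanishes on $U\times\Aff^1$.
\end{proof}

\begin{cor}\label{GY}
Let $Y$ be the blow-up of $X$ along a plane. Then $G(Y)$ is divisible.
\end{cor}
\begin{proof}
Projection from the plane defines a morphism $Y\to\PP^3$. Its generic fibre $Q$ is a quadric surface over $K=\CC(\PP^3)$, smooth because $Y$ is smooth. The field $K$ has cohomological dimension $3$ \cite[II, \S4.2]{Se}. A closed subset of codimension at least $2$ in $Y$ meets $Q$ in a finite set. By Theorem \ref{quadric}, the map $G(Y)\to H^4(\CC(Y))=H^4(K(Q))$ is therefore zero. By \eqref{gysin}, $G(Y)$ is a quotient of a sum of Brauer groups, and Theorem \ref{MS} applies.
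\end{proof}

\section{Preparations for the proof}\label{sect:prep}

We use freely that Abel--Jacobi maps commute with the action of correspondences \cite[\S12.2]{Vo02}.

\subsection{Torsion cycles}

\begin{prop}\label{torsion}
Let $Y$ be a smooth complex projective fivefold with $H^*(Y,\ZZ)$ torsion-free. Then the torsion subgroup of $\CH^3(Y)_{\AJ}$ is a quotient of $G(Y)$.
\end{prop}
\begin{proof}
Let $W=\bigoplus_V\CC(V)^*$, where $V$ runs over the $3$-dimensional subvarieties of $Y$. By definition, $\CH^3(Y)$ is the cokernel of the map $\dv\colon W\to Z_2(Y)$ to the group of $2$-cycles. Put $B=\ker(\dv\otimes\Lambda)$. By \eqref{tor} we have a surjection
\[\delta\colon B\to\CH^3(Y)_{\tor}.\]

Let $S\subset T\subset Y$ be closed subsets with $\dim S\le2$ and $T\setminus S$ smooth of pure dimension $3$. Duality gives $H_5(T,S;\Lambda)=H^1(T\setminus S)$, so the homology sequence of the pair reads
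\[0\to H_5(T,\Lambda)\to H^1(T\setminus S)\to H_4(S,\Lambda).\]
In the limit over $(T,S)$, Kummer theory turns the last map into $\dv\otimes\Lambda$, up to sign. Thus $B=\varinjlim_T H_5(T,\Lambda)$. The localization sequences $H^4(Y\setminus T)\to H_5(T,\Lambda)\to H_5(Y,\Lambda)$ now give an exact sequence
\[G(Y)\to B\xrightarrow{\ \lambda\ }H_5(Y,\Lambda).\]
As $H^*(Y,\ZZ)$ is torsion-free, torsion cycles are homologically trivial and $H_5(Y,\Lambda)=H_5(Y,\ZZ)\otimes\Lambda=J^5(Y)_{\tor}$. It is enough to prove that
\begin{equation}\label{abel}
\Phi\circ\delta=\pm\lambda,
\end{equation}
for then $\delta$ maps $\ker\lambda$, which is a quotient of $G(Y)$, onto the torsion of $\CH^3(Y)_{\AJ}$.

The proof of \eqref{abel} is that of Abel's theorem (cf.\ \cite{Bl}). Let $u=(f_i)\otimes\frac1n\in B$, with $f_i\in\CC(V_i)^*$ and $\sum\dv f_i=nz$, so that $\delta(u)=[z]$. Choose resolutions $V_i'\to V_i$ on which the $f_i$ become morphisms to $\PP^1$. Choose a ray $\gamma$ from $\infty$ to $0$ whose interior contains no critical value of any $f_i$. Let $\Gamma$ be the sum of the images in $Y$ of the $5$-chains $f_i^{-1}(\gamma)$. Then $\partial\Gamma=nz$. Since $\gamma$ is dual to a generator of $H^1(\CC^*,\ZZ)$, the cycle $\Gamma\otimes\frac1n$ represents $\pm u$. Write $z=\partial\Gamma'$ for an integral $5$-chain $\Gamma'$. Then $\pm\lambda(u)$ is the point of $J^5(Y)$ given by integration over the rational cycle $\frac1n\Gamma-\Gamma'$, while $\Phi(z)$ is given by integration over $\Gamma'$.

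It remains to see that $\int_\Gamma\omega=0$ for every closed form $\omega$ of type $(p,5-p)$ with $p\geq3$. The pull-back of $\omega$ to the threefold $V_i'$ vanishes unless $p=3$. In that case its direct image under $f_i$ is a closed current of type $(1,0)$ on $\PP^1$. Such a current is a holomorphic $1$-form, hence zero. Integration along the fibres gives $\int_{f_i^{-1}(\gamma)}\omega=\int_\gamma f_{i*}\omega=0$.
\end{proof}

\begin{cor}\label{divisible}
The torsion subgroup of $\CH^3(X)_{\AJ}$ is divisible.
\end{cor}
\begin{proof}
Let $\tau\colon Y\to X$ be the blow-up of a plane. The integral cohomology of $Y$ is torsion-free, since that of $X$ and of the plane is. By Corollary \ref{GY} and Proposition \ref{torsion}, the torsion of $\CH^3(Y)_{\AJ}$ is divisible. As $\tau_*\tau^*$ is the identity, $\tau_*$ maps this group onto the torsion of $\CH^3(X)_{\AJ}$.
\end{proof}

\subsection{Decomposition of the diagonal}
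Let $F$ be the variety of lines on $X$, and $c$ its Pl\"ucker class. It is a smooth connected sixfold with canonical class $-c$ \cite{AK}. Being Fano, it is rationally connected \cite{Ca,KMM}, so $\CH_0(F)=\ZZ$. By \cite[Proposition 1]{BS}, a positive multiple of $\Delta_F-\{\mathrm{pt}\}\times F$ is then rationally equivalent to a cycle supported on $F\times D_0$, for some divisor $D_0\subset F$. Let $j\colon D\to F$ be a resolution of $D_0$, possibly disconnected. A further multiple of this cycle lifts to a cycle $Z$ on $F\times D$. So there is an integer $r>0$ such that
\begin{equation}\label{BS}
r\,y=j_*Z_*y\qquad\text{for all $y$ in $\CH^2(F)$ or in $H^3(F,\ZZ)$},
\end{equation}
where $Z_*y$ lies in $\CH^1(D)$ or in $H^1(D,\ZZ)$ respectively.

\begin{prop}\label{exponent}
The group $\CH^3(X)_{\AJ}$ has finite exponent, and $\Phi$ maps $\CH^3(X)_{\alg}$ onto $J^5(X)$.
\end{prop}
\begin{proof}
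Let $p\colon P\to F$ be the universal line and $q\colon P\to X$ the evaluation map. We also write $h$ for $q^*h$, so that $p_*h=1$ and $p_*h^2=c$. Lines cover $X$, and $p$ embeds the fibres of $q$ in $F$. Hence $q_*p^*c^2=e[X]$ with $e>0$.

Let $z$ lie in $\CH^3(X)_{\hom}$ or in $H^5(X,\ZZ)$. If $\iota\colon X\to\PP^6$ is the inclusion, then $\iota_*z=0$, so $3hz=\iota^*\iota_*z=0$. By the projective bundle formula,
\[q^*z=p^*y_0+h\cdot p^*y,\qquad\text{where } y=p_*q^*z.\]
Multiplying by $3h$ and applying $p_*$ gives $3(y_0+cy)=0$. Therefore
\[3e\,z=3\,q_*(p^*c^2\cdot q^*z)=3\,q_*\bigl((h-p^*c)\cdot p^*(c^2y)\bigr).\]
Multiply by $r$ and use \eqref{BS}. We find a correspondence $\alpha=Z_*p_*q^*$ from $X$ to $D$, and a correspondence $\beta$ from $D$ to $X$, such that both rows of the commutative diagram
\[
\begin{array}{ccccc}
\CH^3(X)_{\hom}&\xrightarrow{\ \alpha\ }&\CH^1(D)_{\hom}&\xrightarrow{\ \beta\ }&\CH^3(X)_{\hom}\\[3pt]
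\big\downarrow{\scriptstyle\Phi}&&\big\downarrow{\scriptstyle\cong}&&\big\downarrow{\scriptstyle\Phi}\\[3pt]
J^5(X)&\xrightarrow{\ \alpha\ }&\Pic^0(D)&\xrightarrow{\ \beta\ }&J^5(X)
\end{array}
\]
compose to multiplication by $3er$. If $\Phi(z)=0$, then $\alpha(z)=0$, and so $3er\,z=0$. The lower map $\beta$ is onto because $J^5(X)$ is divisible. Since $\CH^1(D)_{\hom}=\CH^1(D)_{\alg}$, the second assertion follows.
\end{proof}

\section{Proof of the vanishing of $\Griff^3(X)$ and of the Abel--Jacobi isomorphism}\label{sect:proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{exponent}, the group $\CH^3(X)_{\AJ}$ has finite exponent. In particular it is torsion, so it is divisible by Corollary \ref{divisible}. It is therefore zero, that is, $\Phi$ is injective on $\CH^3(X)_{\hom}$. By Proposition \ref{exponent} again, the subgroup $\CH^3(X)_{\alg}$ already maps onto $J^5(X)$. Consequently
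\[\CH^3(X)_{\alg}=\CH^3(X)_{\hom}\xrightarrow[\ \cong\ ]{\Phi}J^5(X)(\CC),\]
which proves (1) and (2). The split exact sequence follows, because the class of a plane generates $H^6(X,\ZZ)\cong\ZZ$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} A.~Altman and S.~Kleiman, Foundations of the theory of Fano schemes, \emph{Compositio Math.} 34 (1977), 3--47.

\bibitem{Bl} S.~Bloch, Torsion algebraic cycles and a theorem of Roitman, \emph{Compositio Math.} 39 (1979), 107--127.

\bibitem{BS} S.~Bloch and V.~Srinivas, Remarks on correspondences and algebraic cycles, \emph{Amer. J. Math.} 105 (1983), 1235--1253.

\bibitem{Ca} F.~Campana, Connexit\'e rationnelle des vari\'et\'es de Fano, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 25 (1992), 539--545.

\bibitem{Col} A.~Collino, The Abel--Jacobi isomorphism for the cubic fivefold, \emph{Pacific J. Math.} 122 (1986), 43--55.

\bibitem{DM} O.~Debarre and L.~Manivel, Sur la vari\'et\'e des espaces lin\'eaires contenus dans une intersection compl\`ete, \emph{Math. Ann.} 312 (1998), 549--574.

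\bibitem{FT} L.~Fu and Z.~Tian, $2$-cycles sur les hypersurfaces cubiques de dimension $5$, \emph{Math. Z.} 293 (2019); arXiv:1801.03995.

\bibitem{GS} P.~Gille and T.~Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem{KRS} B.~Kahn, M.~Rost and R.~Sujatha, Unramified cohomology of quadrics, I, \emph{Amer. J. Math.} 120 (1998), 841--891.

\bibitem{KS} B.~Kahn and R.~Sujatha, Unramified cohomology of quadrics, II, \emph{Duke Math. J.} 106 (2001), 449--484.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, Rational connectedness and boundedness of Fano manifolds, \emph{J. Differential Geom.} 36 (1992), 765--779.

\bibitem{La} J.~Lange, A rationally connected variety with non-trivial Griffiths group, arXiv:2612.13540.

\bibitem{Ma} S.~Ma, Torsion $1$-cycles and the coniveau spectral sequence, \emph{Doc. Math.} 22 (2017); arXiv:1606.06876.

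\bibitem{Mb} R.~Mboro, Remarks on the $\mathrm{CH}_2$ of cubic hypersurfaces, \emph{Geom. Dedicata} 200 (2019); arXiv:1701.04488.

\bibitem{MS} A.~S.~Merkurjev and A.~A.~Suslin, $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 1011--1046.

\bibitem{Sc} S.~Schreieder, Refined unramified cohomology of schemes, \emph{Compos. Math.} 159 (2023); arXiv:2010.05814.

\bibitem{Se} J.-P.~Serre, \emph{Cohomologie galoisienne}, fifth edition, Lecture Notes in Math. 5, Springer, 1994.

\bibitem{Vo02} C.~Voisin, \emph{Th\'eorie de Hodge et g\'eom\'etrie alg\'ebrique complexe}, Cours Sp\'ecialis\'es 10, Soc. Math. France, 2002.

\bibitem{Vo12} C.~Voisin, Degree $4$ unramified cohomology with finite coefficients and torsion codimension $3$ cycles, in \emph{Geometry and arithmetic}, Eur. Math. Soc., 2012, 347--368.

\end{thebibliography}

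\end{document}
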